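\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title[Ancient noncollapsed flows in $\R^4$ via Jacobi fields]{Classification of ancient noncollapsed flows in $\R^4$\\ via Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Choi-Haslhofer classification of ancient noncollapsed mean curvature flows in $\R^4$. Given the earlier uniqueness results for translators and bubble-sheet ovals, the task is to show that a flow whose bubble-sheet matrix has rank less than two either splits off a line or translates. We do this by showing that the mean curvature and the four components of the unit normal are linearly dependent.

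There are two ingredients. The first is a weighted $L^1$-estimate, which controls a Jacobi field on the entire hypersurface by its values in a fixed ball. The second is a Wronskian, whose decay rate is determined by the rank of the bubble-sheet matrix. Compact and noncompact solutions are treated simultaneously, and no barriers or information about the caps are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of mean-convex mean curvature flow are modelled on ancient noncollapsed flows \cite{Whi03,HK17}. These are mean-convex solutions $M_t=\partial K_t$, defined on a time interval $(-\infty,T)$, for which there is an $\alpha>0$ such that $M_t$ can be touched at each point, from inside and from outside, by balls of radius $\alpha/H$. In the absence of bubble-sheets, such flows were classified by Angenent-Daskalopoulos-Sesum \cite{ADS19,ADS20} and Brendle-Choi \cite{BC19,BC21}, see also \cite{CHHW22}:

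\begin{theorem}[surfaces and necks]\label{thm_necks}
The only ancient noncollapsed flows in $\R^3$ are, modulo rigid motions and dilations, the plane, the shrinking $S^2$, the shrinking $\R\times S^1$, the 2d-bowl and the 2d-oval. The only ones in $\R^4$ whose tangent flow at $-\infty$ is $\R\times S^2$ are the shrinking $\R\times S^2$, the round 3d-bowl and the $\mathbb{Z}_2\times\mathrm{O}_3$-symmetric 3d-oval.
\end{theorem}

In $\R^4$ the tangent flow at $-\infty$ can also be the bubble-sheet $\R^2\times S^1$. This leads to solutions with less symmetry, namely the translators of Hoffman-Ilmanen-Mart\'in-White \cite{HIMW19} and the ovals of Du-Haslhofer \cite{DH21}. The goal of this paper is a short proof of the following theorem of Choi-Haslhofer \cite[Theorem 1.2]{CH24}.

\begin{theorem}[classification]\label{thm_main}
Modulo rigid motions and dilations, the following list contains all ancient noncollapsed flows in $\R^4$:
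\begin{itemize}
\item the static $\R^3$ and the shrinking $S^3$, $\R\times S^2$ and $\R^2\times S^1$;
\item the round 3d-bowl, $\R\times$2d-bowl, and the one-parameter family of $\mathbb{Z}_2\times\mathrm{O}_2$-symmetric translators from \cite{HIMW19};
\item the 3d-ovals with symmetry $\mathbb{Z}_2\times\mathrm{O}_3$ and $\mathrm{O}_2\times\mathrm{O}_2$ from \cite{Whi03,HH16}, $\R\times$2d-oval, and the one-parameter family of $\mathbb{Z}_2^2\times\mathrm{O}_2$-symmetric 3d-ovals from \cite{DH21}.
\end{itemize}
\end{theorem}

\subsection{The classification program in $\R^4$}

In this subsection, we state the earlier results that we use, all of which are also inputs of \cite{CH24}, and discuss the known approaches to the remaining step.

Let $\mathcal{M}=\{M_t\}$ be an ancient noncollapsed flow in $\R^4$. By \cite{HK17,CM15}, unless $\mathcal{M}$ is a static hyperplane or a shrinking sphere, it has a unique tangent flow at $-\infty$, which is a neck or a bubble-sheet. Necks are covered by Theorem \ref{thm_necks} (surfaces and necks). In the other case, after a rotation, the renormalized flow $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ satisfies
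\begin{equation}\label{eq_tangent}
\lim_{\tau\to-\infty}\bar M_\tau=\Gamma:=\R^2\times S^1(\sqrt2)
\end{equation}
smoothly on compact sets. So $\bar M_\tau$ contains the normal graph of a function $u(z,\vartheta,\tau)$ over domains that exhaust $\Gamma$, where $z=(y_1,y_2)$. The leading term of $u$ was found by Du-Haslhofer \cite[Theorem 1.1]{DH24}:

\begin{theorem}[quantization]\label{thm_quant}
If \eqref{eq_tangent} holds, then for $\tau\to-\infty$ we have
\begin{equation}\label{eq_quant}
u=\frac{z^\top Qz-2\tr Q}{|\tau|}+o(|\tau|^{-1})
\end{equation}
in $C^k$ on compact sets, for every $k$. Here $Q=Q(\tau)$ is a symmetric $2\times2$-matrix with eigenvalues in $\{0,-1/\sqrt8\}$, whose rank does not depend on $\tau$.
\end{theorem}

The convergence is called fast, mixed or slow if the bubble-sheet matrix $Q$ has rank $0$, $1$ or $2$, respectively. Flows with slow convergence were classified by B.~Choi-Daskalopoulos-Du-Haslhofer-Sesum \cite{CDDHS25}:

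\begin{theorem}[bubble-sheet ovals]\label{thm_ovals}
If \eqref{eq_tangent} holds and $\rk Q=2$, then modulo rigid motions and dilations $\mathcal{M}$ is the $\mathrm{O}_2\times\mathrm{O}_2$-symmetric 3d-oval or one of the $\mathbb{Z}_2^2\times\mathrm{O}_2$-symmetric 3d-ovals from \cite{DH21}.
\end{theorem}

Flows that are assumed to translate were classified by Choi-Haslhofer-Hershkovits \cite[Theorem 1.1]{CHH23}:

\begin{theorem}[translators]\label{thm_translators}
Modulo rigid motions and dilations, a nonflat noncollapsed translator in $\R^4$ is the round 3d-bowl, $\R\times$2d-bowl, or one of the $\mathbb{Z}_2\times\mathrm{O}_2$-symmetric translators from \cite{HIMW19}.
\end{theorem}

Fast convergence was settled in \cite{CHH24,DH24}. The results above leave open the case of mixed convergence, where \eqref{eq_quant} does not detect the shape of the flow in the direction of $\ker Q$. A priori there could be compact solutions, so-called exotic ovals, as well as strictly convex noncompact solutions that do not translate.

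Excluding these two scenarios is the content of \cite[Sections 3--11]{CH24}. That proof extracts the exponentially small slope of $u$ along $\ker Q$ by means of a differential neck theorem, with errors that are explicit in the bubble-sheet scale of the center, and then relates this slope to the speed of the caps. A second proof follows from the work of Bamler-Lai \cite{BL25a,BL25b}, who classified ancient asymptotically cylindrical flows in all dimensions, without convexity assumptions and independently of the results above. It is based on expansions to arbitrary order and on an induction over thresholds for the difference of two flows. More recently, Choi-Haslhofer \cite{CH26} gave short arguments for fast and slow convergence in that general setting; these do not cover mixed convergence.

\subsection{The linear dependence theorem and its consequences}

We replace the differential neck theorem and the analysis of the caps by a direct proof of the following statement.

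\begin{theorem}[linear dependence]\label{thm_dependence}
If \eqref{eq_tangent} holds and $\rk Q<2$, then there is a nonzero vector $(c_0,v)\in\R\times\R^4$ such that
\begin{equation}\label{eq_dependence}
c_0H+\langle v,\nu\rangle=0\qquad\text{on } M_t \text{ for all } t.
\end{equation}
\end{theorem}

If $c_0=0$, then the flow splits off a line, and otherwise it translates. This excludes both of the above scenarios at once, and Theorem \ref{thm_main} (classification) follows immediately.

The proof of Theorem \ref{thm_dependence} (linear dependence) uses the general theory of noncollapsed flows recalled in Section \ref{sec_prelim}, the classification in $\R^3$, and the local expansion \eqref{eq_quant} at a single center. It does not need a rate for the error in \eqref{eq_quant}, nor the fact that $Q$ is constant in time \cite{DH23}. No result from \cite{CH24,BL25a,BL25b,CH26} is used in this paper.

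\subsection{Outline of the proofs}

The five functions $H,\nu_1,\ldots,\nu_4$ solve the Jacobi equation $\partial_tf=\Delta f+|A|^2f$. To analyze this equation by spectral theory on $\Gamma$, one has to control the influence of far away regions, where the potential $|A|^2$ can be large. Our main observation is that this becomes easy in $L^1$. Since the area element decays at rate $H^2$, formally we have
\begin{equation}
\frac{d}{dt}\int_{M_t}|f|\leq-\int_{M_t}R\,|f|,\qquad\text{where } R=H^2-|A|^2\geq0.
\end{equation}
Inserting the weight $(1+|y|^2)^{-4}$, where $y$ is the renormalized position, produces a good drift term and one bad term. Far from the origin the bad term matters only where the position vector is transverse to the hypersurface and the curvature is large. Such points cannot lie on a bubble-sheet, so the scalar curvature $R$ absorbs the bad term. As a result, up to a polynomial factor in $|y|$, Jacobi fields are bounded everywhere by their past values in a fixed ball.

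On $\Gamma$ the renormalized Jacobi operator has exactly five nonnegative eigenvalues. Correspondingly, we associate five moments to each Jacobi field, and show that they control the field. Let $W$ be the determinant of the moments of $H,\nu_1,\ldots,\nu_4$. If these functions are linearly independent, then Liouville's formula gives
\begin{equation}
|W|=e^{\tau/2}|\tau|^{-\rk Q+o(1)}.
\end{equation}
On the other hand, in the central region $H=O(e^{\tau/2})$ and $\nu_1,\nu_2=O(|\tau|^{-1})$, which yields $|W|\leq Ce^{\tau/2}|\tau|^{-2}$. Hence $\rk Q=2$.

\medskip

Several ideas come from earlier work. Studying $\nu_1$ through the Jacobi equation and propagating its smallness out of the central region are ideas of \cite{CH24}, where the propagation is achieved by barriers and maximum principles on suitable subdomains. Our Proposition \ref{prop_evolution} (evolution of moments) is a version of the ODEs in \cite[Section 6.2]{CH24}. Deducing rigidity of an ancient flow from a linear relation between geometric solutions of a linear equation is in the spirit of Colding-Minicozzi \cite{CM20}, and in particular of Lotay-Schulze-Sz\'ekelyhidi \cite{LSS24}, who detect Lagrangian translators in this way. Our test functions are suggested by the fact that $H$ and $\nu_i$ are eigenfunctions on any shrinker \cite{CM12}. Proposition \ref{prop_dominance} (dominance of moments) plays the role of the Merle-Zaag lemma \cite{MZ98} and is proved by a standard blowup argument. Finally, our weight acts like a Foster-Lyapunov function for a Markov process.

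\bigskip

\noindent\textbf{Structure of the paper.} In Section \ref{sec_prelim}, we fix notation and recall the general theory. In Section \ref{sec_propagation}, we prove the weighted $L^1$-estimate and its pointwise consequence. In Section \ref{sec_moments}, we study the moments. In Section \ref{sec_conclusion}, we compute the Wronskian and deduce the classification.

\section{Notation and preliminaries}\label{sec_prelim}

Let $M_t=\partial K_t$, $t<T$, be an ancient $\alpha$-noncollapsed flow in $\R^4$ other than a static hyperplane, and let $\nu$ be its outward unit normal. We need the following facts from Haslhofer-Kleiner \cite[Theorems 1.8, 1.12 and 1.14]{HK17}.
\begin{itemize}
\item \emph{Convexity.} The sets $K_t$ are convex and $H>0$. In particular, $R=H^2-|A|^2\geq0$.
\item \emph{Curvature estimate.} There are $c=c(\alpha)\in(0,1)$ and $C_\ell=C_\ell(\alpha)$, such that $H(p,t)\leq r^{-1}$ implies $|\nabla^\ell A|\leq C_\ell r^{-\ell-1}$ in $B(p,cr)\times(t-c^2r^2,t]$ for all $\ell\geq0$.
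\item \emph{Compactness.} Any sequence of ancient $\alpha$-noncollapsed flows with $0\in M_0$ and $H(0,0)=1$ subconverges to such a flow, smoothly on compact subsets of $\R^4\times(-\infty,0]$.
\end{itemize}

After a translation in space-time, we may assume that $T>0$ and $0\in K_0$. The arrival time $U(x)=\sup\{t:x\in K_t\}$ of an ancient convex flow is concave. This is Hamilton's Harnack inequality \cite{Ham95}, which holds without curvature bounds by \cite[Proposition 3.2]{BLL23}. For $x\in M_t$ we have $DU(x)=-\nu/H$, and therefore $0\leq U(0)\leq t+\langle x,\nu\rangle/H$.

We denote points of $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ by $y=(y_1,\ldots,y_4)$, and its curvatures by $\bar A,\bar H,\bar R$. The symbols $\nabla,\Delta,\dv$ refer to $\bar M_\tau$, while $D$ is the ambient derivative and $B_r=\{|y|\leq r\}$. By the above and by convexity, for all $\tau\in\R$ and $r>0$ we have
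\begin{equation}\label{eq_basic}
|\bar A|\leq\bar H\leq\langle y,\nu\rangle\leq|y|\qquad\text{and}\qquad\mathcal{H}^3(\bar M_\tau\cap B_r)\leq2\pi^2r^3.
\end{equation}
We always take $\partial_\tau$ along the normal motion $\partial_\tau y=-\phi\nu$, where
\begin{equation}
\phi=\bar H-\tfrac12\langle y,\nu\rangle.
\end{equation}
The usual variation formulas then read
\begin{equation}\label{eq_variation}
\partial_\tau\nu=\nabla\phi,\qquad\partial_\tau\bar H=\Delta\phi+|\bar A|^2\phi,\qquad\partial_\tau d\mu=-\phi\bar H\,d\mu.
\end{equation}
A solution of $\partial_tf=\Delta_{M_t}f+|A|^2f$, viewed as a function on $\bar M_\tau$, satisfies
\begin{equation}\label{eq_jacobi}
\partial_\tau f=Lf,\qquad\text{where } L=\Delta-\tfrac12\langle y,\nabla\,\cdot\,\rangle+|\bar A|^2.
\end{equation}

\begin{convention}[Jacobi fields and constants]
By a \emph{Jacobi field} we mean a smooth solution of \eqref{eq_jacobi}, defined for all $\tau\in\R$, such that $e^{-|\tau|/2}(1+|y|)^{-1}f$ is bounded. Constants $C$ and the rates in $o(\cdot)$ may depend on the flow, but not on $f$, $y$ or $\tau$.
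\end{convention}

Translations and dilations generate the solutions $H$, $\nu_i=\langle\nu,e_i\rangle$ and $\langle x,\nu\rangle+2tH$ on $M_t$. In view of \eqref{eq_basic}, this gives the Jacobi fields
\begin{equation}\label{eq_fields}
f_0=e^{\tau/2}\bar H,\qquad f_i=\nu_i\quad(1\leq i\leq4),\qquad\text{and}\qquad e^{-\tau/2}\phi.
\end{equation}

\section{Global propagation of smallness}\label{sec_propagation}

In this section, we bound Jacobi fields on the entire hypersurface by their values in a fixed ball. The assumption \eqref{eq_tangent} is not needed here. We start with the geometric input.

\begin{lemma}[scalar curvature]\label{lem_scalar}
There exists $r_0\geq13$, such that for all $\tau\in\R$ we have
\begin{equation}\label{eq_scalar}
16\bar H\langle y,\nu\rangle\leq(1+\bar R)|y|^2\qquad\text{on }\bar M_\tau\setminus B_{r_0}.
\end{equation}
\end{lemma}

\begin{proof}
If not, then \eqref{eq_scalar} fails at points $y^k\in\bar M_{\tau_k}$ with $|y^k|\to\infty$. Since $\bar H\leq\langle y,\nu\rangle\leq|y|$ and $\bar R\geq0$, at these points we have
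\begin{equation}
\langle y^k,\nu\rangle\geq\tfrac14|y^k|,\qquad\bar H\geq\tfrac1{16}|y^k|,\qquad\bar R\leq15.
\end{equation}
By scale invariance, at the corresponding points $p_k\in M_{t_k}$ we get
\begin{equation}\label{eq_three}
\langle p_k,\nu\rangle\geq\tfrac14|p_k|,\qquad H|p_k|\to\infty,\qquad R/H^2\to0.
\end{equation}
Move $(p_k,t_k)$ to the space-time origin and rescale parabolically so that $H(0,0)=1$. A subsequence converges to an ancient noncollapsed flow $\partial K^\infty_t$ with $H(0,0)=1$ and $R(0,0)=0$. Thus two principal curvatures vanish at $(0,0)$. By the strong maximum principle \cite{Ham86} the limit splits off a line, and the remaining factor is neither flat nor strictly convex. By Theorem \ref{thm_necks} (surfaces and necks) this factor is a round cylinder. So $K_0^\infty$ is the product of a plane and a disc, and every ray in $K^\infty_0$ is orthogonal to $\nu(0,0)$.

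On the other hand, $K_{t_k}$ contains the segment from $p_k$ to $0$. By \eqref{eq_three} the rescaled segments subconverge to a ray in $K_0^\infty$, whose direction $\omega$ satisfies $\langle\omega,\nu(0,0)\rangle\leq-\frac14$. This is a contradiction.
\end{proof}

We fix $r_0$ from now on. For a Jacobi field $f$ we consider the weighted $L^1$-norm
\begin{equation}
\|f\|_\tau=\int_{\bar M_\tau}|f|\psi,\qquad\text{where }\psi(y)=(1+|y|^2)^{-4}.
\end{equation}
By the area bound in \eqref{eq_basic}, the function $e^{-|\tau|/2}\|f\|_\tau$ is bounded.

\begin{proposition}[weighted $L^1$-estimate]\label{prop_L1}
For every Jacobi field $f$ and all $\tau_0\leq\tau$ we have
\begin{equation}\label{eq_L1}
\|f\|_\tau\leq e^{\tau_0-\tau}\|f\|_{\tau_0}+100\int_{\tau_0}^\tau e^{\sigma-\tau}\Big(\int_{\bar M_\sigma\cap B_{r_0}}|f|\psi\Big)\,d\sigma.
\end{equation}
In particular, if $f$ vanishes at time $\tau_0$, then it vanishes at all later times.
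\end{proposition}

\begin{proof}
For $\eps>0$ the function $f_\eps=(f^2+\eps^2)^{1/2}$ satisfies $\partial_\tau f_\eps\leq Lf_\eps$. Hence, for any nonnegative $\zeta\in C_c^\infty(\R^4)$, using \eqref{eq_variation} and integrating by parts we get
\begin{equation}\label{eq_dual}
\frac{d}{d\tau}\int_{\bar M_\tau}f_\eps\zeta\leq\int_{\bar M_\tau}f_\eps\,\mathcal{D}\zeta,
\end{equation}
where, denoting by $y^\top$ the tangential part of $y$,
\begin{equation}
\mathcal{D}\zeta=\Delta\zeta+\tfrac12\dv(\zeta y^\top)+|\bar A|^2\zeta-\phi\langle\nu,D\zeta\rangle-\phi\bar H\zeta.
\end{equation}
Since $\Delta\zeta=\tr_{\bar M_\tau}D^2\zeta-\bar H\langle\nu,D\zeta\rangle$ and $\dv y^\top=3-\bar H\langle y,\nu\rangle$, this simplifies to
\begin{equation}\label{eq_D}
\mathcal{D}\zeta=\tr_{\bar M_\tau}D^2\zeta+\tfrac12\langle y,D\zeta\rangle-2\bar H\langle\nu,D\zeta\rangle+\big(\tfrac32-\bar R\big)\zeta.
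\end{equation}
Our weight satisfies $D\psi=-8(1+|y|^2)^{-1}\psi\,y$ and $\tr_{\bar M_\tau}D^2\psi\leq80(1+|y|^2)^{-1}\psi$. Therefore
\begin{equation}
\frac{\mathcal{D}\psi}{\psi}\leq-\frac52+\frac{84}{1+|y|^2}+\frac{16\bar H\langle y,\nu\rangle}{1+|y|^2}-\bar R.
\end{equation}
The right hand side is at most $99$ everywhere by \eqref{eq_basic}. Outside $B_{r_0}$ it is at most $-\frac52+\frac12+1=-1$ by Lemma \ref{lem_scalar} (scalar curvature). This shows that
\begin{equation}\label{eq_lyapunov}
\mathcal{D}\psi\leq-\psi+100\,\psi1_{B_{r_0}}.
\end{equation}

Now fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and set $\chi_r=\chi(\cdot/r)$ for $r\geq r_0$. From \eqref{eq_D} and $\bar H\leq|y|$ we see that
\begin{equation}
\mathcal{D}(\chi_r\psi)\leq\chi_r\mathcal{D}\psi+C\psi1_{B_{2r}\setminus B_r}.
\end{equation}
We insert $\zeta=\chi_r\psi$ in \eqref{eq_dual}, apply \eqref{eq_lyapunov}, integrate in time with the integrating factor $e^{\tau}$, and let $\eps\to0$. The cutoff error is $O(r^{-4})$ on compact time intervals, because $f$ grows at most linearly and the area at most cubically. Letting $r\to\infty$, we obtain \eqref{eq_L1}. The last assertion follows from \eqref{eq_L1} and Gr\"onwall's lemma.
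\end{proof}

To state the pointwise version, we measure the size of $f$ in the central region by
\begin{equation}
s_f(\tau)=\max_{\bar M_\tau\cap B_{r_0}}|f|,
\end{equation}
with the understanding that $s_f(\tau)=0$ if this set is empty.

\begin{theorem}[global propagation of smallness]\label{thm_propagation}
For every Jacobi field $f$, every $\tau\in\R$ and every $y\in\bar M_\tau$ we have
\begin{equation}
\big(|f|+|\nabla f|+|\nabla^2f|\big)(y,\tau)\leq C(1+|y|)^{13}\int_{-\infty}^\tau e^{\sigma-\tau}s_f(\sigma)\,d\sigma.
\end{equation}
\end{theorem}

\begin{proof}
Since $e^{\tau_0}\|f\|_{\tau_0}\to0$ as $\tau_0\to-\infty$, Proposition \ref{prop_L1} (weighted $L^1$-estimate) gives
\begin{equation}\label{eq_ancient_L1}
\sup_{\tau'\in[\tau-1,\tau]}\|f\|_{\tau'}\leq C\int_{-\infty}^\tau e^{\sigma-\tau}s_f(\sigma)\,d\sigma.
\end{equation}
Given $y\in\bar M_\tau$, set $r=(1+|y|)^{-1}$. We view $f$ as a solution of $\partial_tf=\Delta f+|A|^2f$ on the dilated mean curvature flow
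\begin{equation}
N_t=e^{\tau/2}M_{e^{-\tau}t}=|t|^{1/2}\bar M_{\tau-\log|t|}.
\end{equation}
Note that $N_{-1}=\bar M_\tau$, and that its mean curvature at $y$ is at most $r^{-1}$ by \eqref{eq_basic}. By the curvature estimate, in a backward parabolic neighborhood of $(y,-1)$ of size comparable to $r$, the flow $N_t$ is a graph with uniform bounds for all derivatives at scale $r$. Hence, the interior estimates for linear parabolic equations yield
\begin{equation}
\sum_{\ell=0}^2r^\ell|\nabla^\ell f|(y,\tau)\leq Cr^{-3}\sup_{t\in[-1-r^2,-1]}\int_{N_t\cap B(y,r)}|f|.
\end{equation}
The points in this integral correspond to points $y'\in\bar M_{\tau'}$ with $\tau'\in[\tau-1,\tau]$ and $|y'|\leq|y|+1$, where $\psi(y')\geq r^8/C$. So the right hand side is at most $Cr^{-11}\sup_{\tau'\in[\tau-1,\tau]}\|f\|_{\tau'}$. Together with \eqref{eq_ancient_L1} this proves the theorem.
\end{proof}

\section{Moments of Jacobi fields}\label{sec_moments}

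In this section, we reduce the Jacobi equation to a system of five ODEs. We assume that \eqref{eq_tangent} holds, and consider only sufficiently negative $\tau$. By Theorem \ref{thm_quant} (quantization), the matrix
\begin{equation}
P(\tau)=-\sqrt8\,Q(\tau)
\end{equation}
is an orthogonal projection of $\R^2$, and $\tr P=\rk Q$. On $\Gamma$ the operator $L$ becomes
\begin{equation}
L_\Gamma=\partial_{y_1}^2+\partial_{y_2}^2-\tfrac12y_1\partial_{y_1}-\tfrac12y_2\partial_{y_2}+\tfrac12\partial_\vartheta^2+\tfrac12.
\end{equation}
Let $\rho=e^{-|y|^2/4}$. The space $L^2(\Gamma,\rho)$ has an orthogonal basis of eigenfunctions of $L_\Gamma$. Each of them is a Hermite polynomial in $(y_1,y_2)$ of some degree $d$ times $\cos j\vartheta$ or $\sin j\vartheta$, and has eigenvalue $\frac12(1-d-j^2)$. So the eigenvalue is at most $-\frac12$, except for the five eigenfunctions
\begin{equation}\label{eq_five}
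1,\quad y_1,\quad y_2,\quad\cos\vartheta,\quad\sin\vartheta.
\end{equation}
As their substitutes on $\bar M_\tau$ we use the components of the globally defined function
\begin{equation}
g=(\bar H,\,y_1\bar H,\,y_2\bar H,\,\nu_3,\,\nu_4).
\end{equation}
For $\tau\to-\infty$ they converge locally smoothly to nonzero multiples of the functions in \eqref{eq_five}.

Let $\mathcal{J}$ be the span of the Jacobi fields $f_0,\ldots,f_4$ from \eqref{eq_fields}. For $f\in\mathcal{J}$ we define
\begin{equation}
m_f(\tau)=\int_{\bar M_\tau}fg\rho\in\R^5\qquad\text{and}\qquad S_f(\tau)=\max_{\sigma\leq\tau}e^{(\sigma-\tau)/4}s_f(\sigma).
\end{equation}
The maximum is attained, since $f$ is continuous and $s_f(\sigma)$ stays bounded as $\sigma\to-\infty$. Note that $e^{\tau/4}S_f(\tau)$ is nondecreasing, and that Theorem \ref{thm_propagation} (global propagation of smallness) gives
\begin{equation}\label{eq_S}
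|f|+|\nabla f|+|\nabla^2f|\leq C(1+|y|)^{13}S_f(\tau)\qquad\text{on }\bar M_\tau.
\end{equation}

\subsection{Evolution of the moments}

We first turn the local expansion \eqref{eq_quant} into global bounds.

\begin{lemma}[speed and slope]\label{lem_speed}
For $i=1,2$, everywhere on $\bar M_\tau$ we have
\begin{equation}\label{eq_speed}
|\phi|+|\nabla\phi|+|\nabla^2\phi|\leq o(|\tau|^{-1})(1+|y|)^{13},\qquad|\nu_i|+|\nabla\nu_i|\leq C|\tau|^{-1}(1+|y|)^{13}.
\end{equation}
Moreover, uniformly on compact sets we have
\begin{equation}\label{eq_slope}
\langle y,\nabla\nu_i\rangle=\frac1{|\tau|}\sum_{j=1}^2P_{ij}\,y_j\bar H+o(|\tau|^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
On compact sets $u$ is $O(|\tau|^{-1})$ together with its derivatives. Linearizing at $\Gamma$, we thus get
\begin{equation}
\phi=-(L_\Gamma+\tfrac12)u+O(|\tau|^{-2}),\qquad\nu_i=-\partial_{y_i}u+O(|\tau|^{-2})
\end{equation}
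in $C^1$ on compact sets. Since $L_\Gamma+\frac12$ annihilates $z^\top Qz-2\tr Q$, inserting \eqref{eq_quant} gives
\begin{equation}\label{eq_local}
\phi=o(|\tau|^{-1}),\qquad\nu_i=\frac{(Pz)_i}{\sqrt2\,|\tau|}+o(|\tau|^{-1})
\end{equation}
in the same sense. Since $\bar H\to1/\sqrt2$ and $y^\top\to y_1e_1+y_2e_2$ locally uniformly, this implies \eqref{eq_slope}.

Next, Theorem \ref{thm_propagation} (global propagation of smallness) for the Jacobi field $e^{-\tau/2}\phi$ says that
\begin{equation}
|\phi|+|\nabla\phi|+|\nabla^2\phi|\leq C(1+|y|)^{13}\int_{-\infty}^\tau e^{(\sigma-\tau)/2}\max_{\bar M_\sigma\cap B_{r_0}}|\phi|\,d\sigma.
\end{equation}
The integral is $o(|\tau|^{-1})$ by \eqref{eq_local}, which proves the first estimate in \eqref{eq_speed}. The second one follows by applying the same theorem to $\nu_i$.
\end{proof}

\begin{proposition}[evolution of moments]\label{prop_evolution}
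Let $\Lambda(\tau)$ be the block diagonal $5\times5$-matrix $\mathrm{diag}\big(\tfrac12,\,|\tau|^{-1}P,\,0,\,0\big)$. Then for all $f\in\mathcal{J}$ we have
\begin{equation}
\big|\tfrac{d}{d\tau}m_f-\Lambda m_f\big|\leq o(|\tau|^{-1})\,S_f.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq_variation} we have $\partial_\tau(\rho\,d\mu)=-\phi^2\rho\,d\mu$. Since $L$ is symmetric with respect to $\rho\,d\mu$, it follows that
\begin{equation}\label{eq_moment_derivative}
\tfrac{d}{d\tau}m_f-\Lambda m_f=\int_{\bar M_\tau}fE\rho,\qquad\text{where }E=(\partial_\tau+L)g-\phi^2g-\Lambda g.
\end{equation}
There are no contributions from infinity, because by \eqref{eq_basic} and the curvature estimate $f$, $g$, $\phi$ and their derivatives grow at most polynomially, locally uniformly in $\tau$.

Let us compute $E$. Since $\nu_i$ and $e^{\tau/2}\bar H$ are Jacobi fields, we have $L\nu_i=\partial_\tau\nu_i$ and $L\bar H=\partial_\tau\bar H+\frac12\bar H$. Setting $\xi=\Delta\phi+|\bar A|^2\phi$ and using \eqref{eq_variation}, we obtain
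\begin{equation}\label{eq_test1}
(\partial_\tau+L)\bar H=\tfrac12\bar H+2\xi,\qquad(\partial_\tau+L)\nu_i=2\langle\nabla\phi,e_i\rangle.
\end{equation}
For the two remaining components of $g$ we use the identities
\begin{equation}
\begin{gathered}
\partial_\tau y_i=-\phi\nu_i,\qquad\Delta y_i-\tfrac12\langle y,\nabla y_i\rangle=-\tfrac12y_i-\phi\nu_i,\\
2\langle\nabla\bar H,e_i\rangle=2\langle\nabla\phi,e_i\rangle+\bar A(y^\top,e_i^\top)=2\langle\nabla\phi,e_i\rangle+\langle y,\nabla\nu_i\rangle.
\end{gathered}
\end{equation}
Together with \eqref{eq_test1} and the product rule they yield
\begin{equation}\label{eq_test2}
(\partial_\tau+L)(y_i\bar H)=\langle y,\nabla\nu_i\rangle+2\langle\nabla\phi,e_i\rangle+2y_i\xi-2\phi\bar H\nu_i.
\end{equation}
By \eqref{eq_basic} and Lemma \ref{lem_speed} (speed and slope), every term of $E$ that contains $\phi$ or $\xi$ is bounded by $o(|\tau|^{-1})(1+|y|)^{16}$. The only other terms are
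\begin{equation}
\langle y,\nabla\nu_i\rangle-|\tau|^{-1}\textstyle\sum_jP_{ij}\,y_j\bar H\qquad(i=1,2).
\end{equation}
By the same lemma these are bounded by $C|\tau|^{-1}(1+|y|)^{14}$, and are $o(|\tau|^{-1})$ on compact sets. In view of the Gaussian weight and the area bound, we conclude that
\begin{equation}
\int_{\bar M_\tau}(1+|y|)^{13}|E|\rho=o(|\tau|^{-1}).
\end{equation}
The proposition now follows from \eqref{eq_moment_derivative} and \eqref{eq_S}.
\end{proof}

\subsection{Ruling out the stable modes}

To close the system of ODEs, we show that the moments control $S_f$.

\begin{proposition}[dominance of moments]\label{prop_dominance}
There exist $\delta>0$ and $\tau_*>-\infty$, such that
\begin{equation}\label{eq_dominance}
|m_f(\tau)|\geq\delta S_f(\tau)\qquad\text{for all }f\in\mathcal{J}\text{ and }\tau\leq\tau_*.
\end{equation}
\end{proposition}

\begin{proof}
We first find $\delta$ and $\tau_*$ such that the inequality holds for all $f$ and $\tau\leq\tau_*$ with $s_f(\tau)=S_f(\tau)$. If this is impossible, then there are $f^k\in\mathcal{J}$ and $\tau_k\to-\infty$ with
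\begin{equation}
s_{f^k}(\tau_k)=S_{f^k}(\tau_k)=1\qquad\text{and}\qquad m_{f^k}(\tau_k)\to0.
\end{equation}
By \eqref{eq_S} and the monotonicity of $e^{\tau/4}S_{f^k}(\tau)$, for all $\sigma\leq0$ we have
\begin{equation}\label{eq_growth}
|f^k|+|\nabla f^k|+|\nabla^2f^k|\leq C(1+|y|)^{13}e^{-\sigma/4}\qquad\text{on }\bar M_{\tau_k+\sigma}.
\end{equation}
By \eqref{eq_tangent} and interior estimates, the functions $f^k(\cdot,\tau_k+\sigma)$ subconverge locally smoothly to a solution $f^\infty$ of $\partial_\sigma f^\infty=L_\Gamma f^\infty$ on $\Gamma\times(-\infty,0]$. The limit satisfies the bound \eqref{eq_growth}, and $f^\infty(\cdot,0)\not\equiv0$ since $s_{f^k}(\tau_k)=1$.

Let $h$ be one of the basis eigenfunctions of $L_\Gamma$, with eigenvalue $\lambda$. Then for all $\sigma\leq0$ we have
\begin{equation}\label{eq_coefficient}
\int_\Gamma f^\infty(\cdot,0)h\rho=e^{-\lambda\sigma}\int_\Gamma f^\infty(\cdot,\sigma)h\rho.
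\end{equation}
If $\lambda\leq-\frac12$, then the right hand side is $O(e^{\sigma/4})$ as $\sigma\to-\infty$, so the left hand side vanishes. Otherwise $h$ is one of the functions in \eqref{eq_five}. In that case the left hand side is a multiple of a component of $\lim_km_{f^k}(\tau_k)=0$, where \eqref{eq_growth} allows us to pass to the limit under the integral. Hence $f^\infty(\cdot,0)\equiv0$, a contradiction.

To treat general times, we decrease $\tau_*$ so that the error in Proposition \ref{prop_evolution} (evolution of moments) is at most $\frac\delta8S_f$ for $\tau\leq\tau_*$. Let $f\in\mathcal{J}$ and $\tau_1\leq\tau_*$. We may assume that $F=e^{\tau_1/4}S_f(\tau_1)$ is positive. Choose $\tau_0\leq\tau_1$ with $e^{\tau_0/4}s_f(\tau_0)=F$. Then
\begin{equation}
s_f(\tau_0)=S_f(\tau_0)\qquad\text{and}\qquad e^{\tau/4}S_f(\tau)=F\quad\text{for }\tau\in[\tau_0,\tau_1].
\end{equation}
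By the first part of the proof, the function $G=e^{\tau/4}|m_f|$ satisfies $G(\tau_0)\geq\delta F$. Since $\Lambda$ is positive semidefinite, at any time in $[\tau_0,\tau_1]$ at which $G=\delta F$ we have
\begin{equation}
\tfrac{d}{d\tau}G\geq\tfrac14G-\tfrac\delta8F>0.
\end{equation}
Thus $G$ cannot drop below $\delta F$. In particular $G(\tau_1)\geq\delta F$, which is \eqref{eq_dominance}.
\end{proof}

\section{The Wronskian and the classification}\label{sec_conclusion}

In this final section, we prove Theorem \ref{thm_dependence} (linear dependence) and Theorem \ref{thm_main} (classification).

\begin{proof}[Proof of Theorem \ref{thm_dependence}]
We normalize the flow as in Section \ref{sec_prelim}. A translation in space-time changes $u$ by $O(e^{\tau/2})$ on compact sets, so this does not affect the hypothesis. Let $X(\tau)$ be the $5\times5$-matrix with columns $m_{f_0}(\tau),\ldots,m_{f_4}(\tau)$, and consider the Wronskian
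\begin{equation}
W(\tau)=\det X(\tau).
\end{equation}
By \eqref{eq_basic} and Lemma \ref{lem_speed} (speed and slope) the columns satisfy
\begin{equation}
|m_{f_0}|\leq Ce^{\tau/2},\qquad|m_{f_1}|+|m_{f_2}|\leq C|\tau|^{-1},\qquad|m_{f_3}|+|m_{f_4}|\leq C,
\end{equation}
and hence
\begin{equation}\label{eq_upper}
|W|\leq Ce^{\tau/2}|\tau|^{-2}.
\end{equation}

Suppose that $W(\tau)\neq0$ for all $\tau\leq\tau_*$. For $c\in\R^5$ the Jacobi field $f=\sum_{a=0}^4c_af_a$ has moments $m_f=Xc$. So Proposition \ref{prop_evolution} (evolution of moments) and Proposition \ref{prop_dominance} (dominance of moments) give
\begin{equation}
\big|(\tfrac{d}{d\tau}X-\Lambda X)c\big|\leq o(|\tau|^{-1})|Xc|,
\end{equation}
uniformly in $c$. In other words, $(\frac{d}{d\tau}X)X^{-1}=\Lambda+o(|\tau|^{-1})$. Taking the trace, we obtain
\begin{equation}
\frac{d}{d\tau}\log|W|=\frac12+\frac{\rk Q+o(1)}{|\tau|}.
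\end{equation}
This integrates to $|W|=e^{\tau/2}|\tau|^{-\rk Q+o(1)}$ as $\tau\to-\infty$, which contradicts \eqref{eq_upper} since $\rk Q\leq1$.

Therefore $W(\tau_0)=0$ for some $\tau_0\leq\tau_*$. Choose $c\neq0$ with $X(\tau_0)c=0$, and set $f=\sum_ac_af_a$. Proposition \ref{prop_dominance} (dominance of moments) gives $S_f(\tau_0)=0$, so by \eqref{eq_S} the function $f$ vanishes identically for $\tau\leq\tau_0$. With $v=(c_1,\ldots,c_4)$, this says that \eqref{eq_dependence} holds for all sufficiently negative $t$.

Finally, given any $t_1<T$, we can center the renormalized flow at $(x_1,t_1)$ with $x_1\in K_{t_1}$. The function $c_0H+\langle v,\nu\rangle$ is a Jacobi field for this renormalized flow as well. By the last assertion of Proposition \ref{prop_L1} (weighted $L^1$-estimate) it vanishes for all $t<t_1$. Since $t_1$ was arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
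Let $\mathcal{M}$ be an ancient noncollapsed flow in $\R^4$ other than a static hyperplane or a shrinking sphere. If its tangent flow at $-\infty$ is a neck, then $\mathcal{M}$ is on the list by Theorem \ref{thm_necks} (surfaces and necks). So we may assume \eqref{eq_tangent}. If $\rk Q=2$, then $\mathcal{M}$ is on the list by Theorem \ref{thm_ovals} (bubble-sheet ovals).

If $\rk Q<2$, then Theorem \ref{thm_dependence} (linear dependence) provides a nontrivial relation $c_0H+\langle v,\nu\rangle=0$. In case $c_0\neq0$, the hypersurfaces $M_t-tv/c_0$ have vanishing normal velocity. Hence $\mathcal{M}$ is a translator, and it is on the list by Theorem \ref{thm_translators} (translators). In case $c_0=0$, the nonzero vector $v$ is everywhere tangent to $M_t$. Hence $\mathcal{M}$ is the product of a line and an ancient noncollapsed flow in $\R^3$, and it is on the list by Theorem \ref{thm_necks} (surfaces and necks).
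\end{proof}

\end{document}
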